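\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Projections onto monotone complete algebras]{Generic pure states and
projections onto monotone complete $\mathrm{C}^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46L05; 46B03, 46L30}
\keywords{Monotone complete $\mathrm{C}^*$-algebras, regular completion,
injective envelope, complemented subspaces, pure states}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\IB}{\mathbb B}
\newcommand{\IC}{\mathbb C}
\newcommand{\IM}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\sa}{\mathrm{sa}}
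\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lspan}{span}
\newcommand{\ip}[1]{\mathopen{\langle}#1\mathclose{\rangle}}

\begin{document}
\begin{abstract}
We show that a monotone complete $\Cs$-algebra need not be a complemented
subspace of its bidual, and we decide when the regular monotone completion
$\overline{A}$ of a separable $\Cs$-algebra $A$ is injective.
Namely, $\overline{A}$ is complemented in its bidual if and only if it is
injective, if and only if $A$ has an essential liminal ideal.
In particular, the regular completion of the CAR algebra differs from its
injective envelope, and is not isomorphic to any dual Banach space.
For the proof, we adjoin to $A$ a single element which oscillates on every
open set of pure states living on an antiliminal ideal, and we show that no
bounded linear map can remove the oscillation.
\end{abstract}
\maketitle

\section{Introduction}
A classical theorem of D.~B.~Goodner, L.~Nachbin, and M.~Hasumi
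(\cite{goodner,nachbin,hasumi}) says that a commutative monotone complete
$\Cs$-algebra is the range of a norm-one projection from every Banach space
that contains it. Noncommutative von Neumann algebras, being dual spaces, are
at least complemented in their biduals. The same is true for injective
$\Cs$-algebras, which form the other basic class of monotone complete
algebras. Is every monotone complete $\Cs$-algebra complemented in its bidual?

The natural test cases are completions of separable algebras.
M.~Hamana (\cite{hamana79,hamana81}) has attached to every $\Cs$-algebra $A$
two monotone complete algebras $\overline{A}\subset I(A)$, the \emph{regular
monotone completion} and the \emph{injective envelope}. For separable $A$, the
former is the regular $\sigma$-completion of J.~D.~M.~Wright (\cite{wright}).
Hamana has shown that $\overline{A}$ is of type I, and hence equal to $I(A)$,
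when $A$ has an essential liminal ideal (see also \cite{af}). This leaves the
question whether the two completions agree for the remaining separable
algebras. To our knowledge, it has been undecided even for the CAR algebra.
Our main theorem answers both questions.

\begin{thm}\label{thm:main}
For a separable $\Cs$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item There is a bounded linear projection from $\overline{A}^{**}$ onto $\overline{A}$.
\item The algebra $\overline{A}$ is injective, that is, $\overline{A}=I(A)$.
\item The algebra $\overline{A}$ is of type $\mathrm{I}$.
\item The algebra $A$ has an essential liminal ideal.
\end{enumerate}
\end{thm}

The implications $(4)\Rightarrow(3)\Rightarrow(2)$ are Hamana's, and the new
one is $(1)\Rightarrow(4)$. The closest earlier result we know is the theorem
of G.~Hjorth and A.~S.~Kechris that the generic dynamics factor is not
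injective (see \cite{sw}, and \cite{km} for the underlying phenomenon). From
it one can extract a monotone complete algebra which admits no \emph{norm-one}
projection from its bidual. That theorem concerns means on a countable
equivalence relation, and it addresses neither regular completions nor
projections of larger norm. We share with it the use of Baire category
against an averaging operation. Wright (\cite{wild}) has proved that
$\overline{A}$ is a factor which is not a von Neumann algebra, and so is not
\emph{isometric} to a dual space, when $A$ is separable, simple, unital, and
infinite dimensional. Theorem~\ref{thm:main} gives the isomorphic version.
We refer to \cite{sw} for the general theory of monotone complete algebras.

\begin{cor}\label{cor:simple}
Let $A$ be a separable simple unital $\Cs$-algebra of infinite dimension.
Then, the monotone complete factor $\overline{A}$ is not isomorphic, as a
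Banach space, to a complemented subspace of a dual Banach space. In
particular, it is not isomorphic to a von Neumann algebra, nor to an injective
$\Cs$-algebra.
\end{cor}

Only one feature of $\overline{A}$ is needed for $(1)\Rightarrow(4)$.
A unital $\Cs$-sub\-alge\-bra $A\subset M$ is said to be \emph{order dense} if
every $x\in M_{\sa}$ is the least upper bound in $M_{\sa}$ of
$\{a\in A_{\sa} : a\le x\}$. By its definition, $\overline{A}$ contains $A$
(or the unitization of $A$) as an order dense subalgebra.
Recall that a $\Cs$-algebra is \emph{antiliminal} if it has no nonzero liminal ideal.

\begin{thm}\label{thm:ext}
Let $A$ be a separable unital $\Cs$-algebra with a nonzero antiliminal ideal.
Then, there is a positive contraction $b\in A^{**}$ with the following property.
Whenever $A$ is order dense in a $\Cs$-algebra $M$, the inclusion $A\to M$ has
no bounded linear extension $\Cs(A,b)\to M$.
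\end{thm}

The elements of $M$ behave like continuous functions near a generic pure state
of $A$. The element $b$ is made to do the opposite: densely many
high-dimensional families of vector states see it as nearly $0$ on average, and
densely many see it as nearly $1$. A completely positive extension would
preserve these averages. A bounded extension need not, but we recover them by
compressing $b$ to the support of each pure state before applying the extension.

\subsection*{Notations and remarks on pure states}
Except in the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:simple},
$A$ is a separable unital $\Cs$-algebra. Ideals are closed and two-sided.
The set $P(A)$ of pure states is a Polish space in the weak$^*$ topology. For an
ideal $J$, we denote by $P_J$ the open set of pure states which do not vanish on $J$.
Let $(\pi_\vp,\cH_\vp,\xi_\vp)$ be the GNS triple of $\vp\in P(A)$.
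We identify $\IB(\cH_\vp)$ with the corresponding direct summand of $A^{**}$.
A unit vector $\eta\in\cH_\vp$ gives a pure state
$\omega_\eta=\ip{\pi_\vp(\,\cdot\,)\eta,\eta}$, whose support projection is
the rank-one projection $p_\eta\in\IB(\cH_\vp)$ onto $\IC\eta$.
We write $p_\vp$ for the support projection of $\vp$.
The left kernel $\cN_\vp:=\{a\in A:\vp(a^*a)=0\}$ satisfies
$\ker\vp=\cN_\vp+\cN_\vp^*$, and approximate units of $\cN_\vp\cap\cN_\vp^*$
converge ultrastrongly to $1-p_\vp$. By Kadison's transitivity theorem, the
unitary group of $A$ acts transitively on the unit sphere of $\cH_\vp$.
These facts are found in \cite{pedersen}.
For a positive contraction $y$ and $\ve\in\{0,1\}$, the element $|y-\ve|$ is
either $y$ or $1-y$, and so it depends affinely on $y$.

\section{Generic pure states}
\begin{lem}\label{lem:nbhd}
For every neighborhood $\cU$ of $\vp$ in $P(A)$, there is $k\in A_+$ such that
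$\vp(k)=0$ and $\{\omega\in P(A):\omega(k)\le1\}\subset\cU$.
\end{lem}
\begin{proof}
Let $k$ range over the cone $A_+\cap\ker\vp$. The compact sets of states
$\{\omega:\omega(k)\le1\}$ are directed downward. A state in their intersection
vanishes on this cone, hence on $\cN_\vp+\cN_\vp^*=\ker\vp$, and so it equals
$\vp$. Thus every neighborhood of $\vp$ in the state space contains one of these sets.
\end{proof}

The next lemma is a form of Wright's description (\cite{wright}) of the regular
completion modulo meager sets. We include a proof.

\begin{lem}\label{lem:generic}
Assume that $A$ is order dense in $M$ and let $E\subset M$ be a separable
subspace. Then, there is a dense $G_\delta$ subset $\Omega\subset P(A)$ such
that for $\vp\in\Omega$ all states on $M$ that extend $\vp$ have the same
restriction $\bar{\vp}$ to $E$. Moreover, $\vp\mapsto\bar{\vp}(x)$ is continuous
on $\Omega$ for every $x\in E$.
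\end{lem}
\begin{proof}
For $x\in M_{\sa}$ and $\vp\in P(A)$, put
\[
x^+(\vp):=\inf\{\vp(a):a\in A_{\sa},\ a\geq x\}
\quad\mbox{and}\quad x^-:=-(-x)^+.
\]
The function $x^+$ is upper semicontinuous, $x^-$ is lower semicontinuous, and
every state extension of $\vp$ maps $x$ into $[x^-(\vp),x^+(\vp)]$.
We claim that the closed set $\{x^+-x^-\geq\delta\}$ has empty interior for
every $\delta>0$. Suppose that it is a neighborhood of $\vp$, and take $k$ as
in Lemma~\ref{lem:nbhd}. Let $a,a'\in A_{\sa}$ satisfy $a'\le x\le a$.
By considering the cases $\omega(k)\le1$ and $\omega(k)>1$ separately, one sees
that $\omega(a-a')\geq\delta(1-\omega(k))$ for all $\omega\in P(A)$. Hence
\[
a'+\delta(1-k)\le a.
\]
By order density, $x$ is both the supremum of the elements $a'$ and the infimum
of the elements $a$. It follows that $x+\delta(1-k)\le x$, which contradicts $\vp(k)=0$.

Now take a sequence $(x_n)_n$ in $M_{\sa}$ whose closed linear span contains
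$E$. The dense $G_\delta$ set $\Omega:=\bigcap_n\{x_n^+=x_n^-\}$ has the
required properties.
\end{proof}

\begin{lem}\label{lem:baire}
Let $\Omega\subset P(A)$ be a dense $G_\delta$ subset, $t\colon\Omega\to\IC$ be
a Borel function, and $\cO\subset P(A)$ be a non-empty open subset.
Then, there are $t_0\in\IC$, a non-empty open subset $\cU\subset\cO$, and a dense
subset $G\subset P(A)$ for which the following holds.
Let $\psi\in G$ and let $f$ be a norm-continuous function on the unit sphere of
$\cH_\psi$ such that $f(\eta)=t(\omega_\eta)$ whenever $\omega_\eta\in\Omega$.
Then, $|f(\eta)-t_0|\le\frac14$ whenever $\omega_\eta\in\cU$.
\end{lem}
\begin{proof}
Cover $\IC$ by countably many discs of radius $\frac14$. The preimage of one of
them, with center $t_0$, is not meager in $\cO$. Since it has the Baire property,
there are a non-empty open set $\cU\subset\cO$ and a meager set
$Z\supset P(A)\setminus\Omega$ such that $|t-t_0|\le\frac14$ on $\cU\setminus Z$.
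Let $\Gamma$ be a countable dense set of unitary elements of $A$. Each of them
acts on $P(A)$ as a homeomorphism, and so
\[
G:=\{\psi\in P(A):\psi(u^*\,\cdot\,u)\notin Z\mbox{ for all }u\in\Gamma\}
\]
is comeager. For $\psi\in G$, the set $\pi_\psi(\Gamma)\xi_\psi$ is dense in the
unit sphere of $\cH_\psi$. The asserted inequality holds on its intersection
with the open set $\{\eta:\omega_\eta\in\cU\}$, and hence on all of that open set.
\end{proof}

\section{An oscillating element of the bidual}
For a finite family $x=(x_1,\ldots,x_d)$ in $A$, put
\[
\Theta_x(y):=\frac1d\sum_{i=1}^d x_i^*yx_i.
\]
This formula makes sense for $y$ in any $\Cs$-algebra that contains $A$.
Let $\cW(x)$ be the open set of all $\psi\in P(A)$ for which every eigenvalue
of the Gram matrix $[\psi(x_i^*x_j)]_{i,j}$ is larger than $\frac12$.
For $\psi\in\cW(x)$, the subspace
\[
V_\psi(x):=\lspan\{\pi_\psi(x_i)\xi_\psi:i=1,\ldots,d\}
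\]
has dimension $d$. We call $x$ a \emph{frame of length $d$ in $\cU\subset P(A)$} if
\begin{enumerate}
\item[(a)] $\sum_i x_ix_i^*\le1$ and $\cW(x)\neq\emptyset$;
\item[(b)] $\omega_\eta\in\cU$ for every $\psi\in\cW(x)$ and every unit vector $\eta\in V_\psi(x)$.
\end{enumerate}

\begin{lem}\label{lem:onb}
Let $\psi\in\cW(x)$. Then, there is an orthonormal basis $(\eta_i)_{i=1}^d$ of
$V_\psi(x)$ such that the rank-one operators
$v_i:=\ip{\,\cdot\,,\xi_\psi}\eta_i\in\IB(\cH_\psi)\subset A^{**}$ satisfy
\[
\frac1d\sum_{i=1}^d v_i^*yv_i\le 2p_\psi\Theta_x(y)p_\psi
\]
for every positive element $y$ of any $\Cs$-algebra that contains $A^{**}$.
\end{lem}
\begin{proof}
Multiplying the row $x$ by a scalar unitary matrix changes neither $\Theta_x$
nor $V_\psi(x)$. So, we may assume that the Gram matrix is diagonal, with
entries $g_i>\frac12$. Then, $v_i=g_i^{-1/2}x_ip_\psi$ will do.
\end{proof}

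Frames exist in abundance, for the same reason as in Glimm's construction
of matrix units (\cite{glimm}).

\begin{lem}\label{lem:frame}
Let $J\subset A$ be an antiliminal ideal, $\cU$ be a neighborhood of
$\vp\in P_J$, and $w\in A_+$ be such that $\vp(w)<\delta$.
Then, for every $d$, there is a frame $x$ of length $d$ in $\cU$ such that
$\Theta_x(w)\le\delta$.
\end{lem}
\begin{proof}
Take $k$ as in Lemma~\ref{lem:nbhd} and put $h:=(1-k-\delta^{-1}w)_+$.
One has $\pi_\vp(h)\neq0$ and $\pi_\vp(J)$ is strongly dense in $\IB(\cH_\vp)$.
Thus the hereditary subalgebra $C:=\overline{hJh}$ of $J$ is nonzero.
Every $z\in C$ satisfies
\[\tag{$\ast$}
z^*(k+\delta^{-1}w)z\le z^*z.
\]
The ideal generated by $C$ is not liminal. Hence there is an irreducible
representation $\pi$ of $A$ on a space $\cH$ which maps some element of this
ideal to a non-compact operator. It follows that $\cK:=\overline{\pi(C)\cH}$ is
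infinite dimensional. Since $C$ is hereditary, it acts irreducibly on $\cK$.

Take orthonormal vectors $\zeta_1,\ldots,\zeta_d\in\cK$. The row of the operators
$\ip{\,\cdot\,,\zeta_1}\zeta_i$, $i=1,\ldots,d$, is a contraction. By Kaplansky's
density theorem for $\IM_d(C)$, there are $x_i\in C$ such that
$\sum_i x_ix_i^*\le1$ and $\pi(x_i)\zeta_1$ is as close to $\zeta_i$ as we wish.
Thus we can arrange that $\omega_{\zeta_1}\in\cW(x)$, which gives (a).
A unit vector $\eta\in V_\psi(x)$ has the form $\pi_\psi(z)\xi_\psi$ with
$z\in C$, and so $\omega_\eta(k)\le1$ by $(\ast)$. This gives (b).
Finally, $(\ast)$ shows that $x_i^*wx_i\le\delta$ for all $i$.
\end{proof}

We will glue two operators along a quasicentral partition of unity
(cf.\ \cite{arveson77}). What matters is that the rank is bounded independently
of the pure state.

\begin{lem}\label{lem:cutoff}
For every finite set $F$ of contractions in $A$ and every $\delta>0$, there is an
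integer $R\geq1$ with the following property. For every $\vp\in P(A)$, there are
positive elements $c,s\in A^{**}$ and a projection $Q\in\IB(\cH_\vp)$ of rank at
most $R$ such that
\[
c^2+s^2=1,\quad cp_\vp=p_\vp,\quad sp_\vp=0,\quad c\le Q,\quad 1-s\le Q,
\]
and $\|[c,x]\|\le\delta/4$ and $\|[s,x]\|\le\delta/4$ for all $x\in F$.
\end{lem}
\begin{proof}
Fix $N\geq64\delta^{-2}$ and put $R:=(2|F|+1)^N$. Let $W_m\subset\cH_\vp$ be
spanned by the images of $\xi_\vp$ under the products of at most $m$ elements of
$F\cup F^*$, and put $W_{-1}:=0$. Let $Q$ be the projection onto $W_{N-1}$.
For $0\le m<N$, let $P_m$ be the projection onto $W_m\ominus W_{m-1}$, and put
$P_N:=1-Q\in A^{**}$. We define
\[
c:=\sum_{m=0}^N(1-\tfrac mN)^{1/2}P_m
\quad\mbox{and}\quad
s:=\sum_{m=0}^N(\tfrac mN)^{1/2}P_m.
\]
Only the commutator estimates need a proof. For $x\in F$, one has $P_mxP_{m'}=0$
if $|m-m'|\geq2$. Hence any $g=\sum_m g_mP_m$ with scalar coefficients satisfies
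\[
[g,x]=\sum_{m=0}^{N-1}(g_{m+1}-g_m)(P_{m+1}xP_m-P_mxP_{m+1}),
\]
and so $\|[g,x]\|\le2\max_m|g_{m+1}-g_m|$. For $g=c$ and $g=s$, this is at most
$2N^{-1/2}\le\delta/4$.
\end{proof}

The following proposition is the heart of the paper.

\begin{prop}\label{prop:osc}
Let $J\subset A$ be an antiliminal ideal. For $l=1,2,\ldots$, let a non-empty open
set $\cU_l\subset P_J$ and a number $\ve_l\in\{0,1\}$ be given. Then, there are
frames $x_l$ in $\cU_l$ of length $d_l\geq2^l$ and a positive contraction
$b\in A^{**}$ such that
\[
\Theta_{x_l}(|b-\ve_l|)\le2^{-l}\quad\mbox{for all }l.
\]
\end{prop}
\begin{proof}
We write $\Theta_l:=\Theta_{x_l}$ and $\gamma_{l,n}:=2^{-l}-2^{-n-1}$.
We choose the frames one by one so as to maintain the following condition.
\begin{itemize}
\item[$(\mathrm{S}_n)$] For every $\vp\in P(A)$ and $\ve\in\{0,1\}$, there is a
positive contraction $y\in A^{**}$ such that $\vp(|y-\ve|)=0$ and
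$\Theta_l(|y-\ve_l|)\le\gamma_{l,n}$ for all $l\le n$.
\end{itemize}
Once this is done, take one such $y_n$ for each $n$. Any weak$^*$ cluster point
$b$ of $(y_n)_n$ is as required. The condition $(\mathrm{S}_0)$ holds with $y=\ve1$.
Assume $(\mathrm{S}_{n-1})$ and put $\delta:=2^{-n-3}$, so that
$\gamma_{l,n}=\gamma_{l,n-1}+4\delta$ for $l<n$ and $\gamma_{n,n}=4\delta$.

Fix $\vp_n\in\cU_n$. We first claim that there is a positive contraction $a$
\emph{in $A$} such that
\[
\vp_n(|a-\ve_n|)<\delta
\quad\mbox{and}\quad
\Theta_l(|a-\ve_l|)\le\gamma_{l,n-1}+\delta\ \mbox{ for }l<n.
\]
To see this, consider the affine map
\[
\Phi(a):=\vp_n(|a-\ve_n|)\oplus
\bigoplus_{l<n}\bigl(\Theta_l(|a-\ve_l|)-\gamma_{l,n-1}\bigr)
\]
from the positive contractions of $A$ into $\IC\oplus A^{n-1}$. If the claim
fails, then the range of $\Phi$ misses the open convex set of self-adjoint
elements with spectrum in $(-\infty,\delta)$. The Hahn--Banach theorem gives a
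state $\theta$ on $\IC\oplus A^{n-1}$ such that $\theta\circ\Phi\geq\delta$.
By Kaplansky's density theorem, this inequality persists for the positive
contractions of $A^{**}$. But $(\mathrm{S}_{n-1})$, applied to $(\vp_n,\ve_n)$,
provides one with $\Phi(y)\le0$. This proves the claim.

Let $F$ consist of all members of the frames $x_1,\ldots,x_{n-1}$, and let $R$ be
given by Lemma~\ref{lem:cutoff} for $F$ and $\delta$. Choose $d_n\geq2R/\delta$.
In particular, $d_n\geq2^n$. By Lemma~\ref{lem:frame}, there is a frame $x_n$ of
length $d_n$ in $\cU_n$ such that $w:=|a-\ve_n|$ satisfies $\Theta_n(w)\le\delta$.

To verify $(\mathrm{S}_n)$, let $\vp$ and $\ve$ be given. Take $y'$ from
$(\mathrm{S}_{n-1})$ for $(\vp,\ve)$, take $c,s,Q$ from Lemma~\ref{lem:cutoff} for
$\vp$, and define the positive contraction
\[
y:=cy'c+sas.
\]
Since $c^2+s^2=1$, one has $|y-\ve'|=c|y'-\ve'|c+s|a-\ve'|s$ for both values of
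$\ve'$. In particular, $\vp(|y-\ve|)=\vp(|y'-\ve|)=0$. For $l<n$, the commutator
estimates give
\begin{align*}
\Theta_l(|y-\ve_l|)
&\le c\,\Theta_l(|y'-\ve_l|)\,c+s\,\Theta_l(|a-\ve_l|)\,s+\delta\\
&\le\gamma_{l,n-1}+2\delta\le\gamma_{l,n}.
\end{align*}
It remains to treat $l=n$. With $r:=1-s$, one has
$sws\le2w+2rwr\le2w+2Q$ and $c|y'-\ve_n|c\le Q$. Moreover, $\Theta_n(Q)$ is a
positive finite rank operator on $\cH_\vp$, and
\[
\|\Theta_n(Q)\|\le\Tr\Theta_n(Q)
=\frac1{d_n}\Tr\Bigl(Q\sum_i x_{n,i}x_{n,i}^*\Bigr)
\le\frac R{d_n}\le\frac\delta2.
\]
Therefore $\Theta_n(|y-\ve_n|)\le2\Theta_n(w)+3\Theta_n(Q)\le4\delta=\gamma_{n,n}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ext} for completely positive maps}\label{sec:cp}
We now fix the element $b$ of Theorem~\ref{thm:ext}. Let $J$ be a nonzero
antiliminal ideal of $A$. Take a countable base of non-empty open sets for $P_J$,
and let $(\cU_l,\ve_l)_l$ be a sequence in which every pair consisting of a basic
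set and an element of $\{0,1\}$ occurs infinitely often. Let $x_l$, $d_l$, and $b$
be given by Proposition~\ref{prop:osc}, and put $B:=\Cs(A,b)$.
From here on, we regard $B$ as an abstract separable $\Cs$-algebra containing $A$,
and we remember only that $0\le b\le1$ and
\[\tag{$\ast\ast$}
\Theta_{x_l}(|b-\ve_l|)\le2^{-l}\quad\mbox{in $B$, for all }l.
\]
Assume that $A$ is order dense in $M$. For each $\psi\in P(A)$, we choose a unital
completely positive extension $\bar{\pi}_\psi\colon M\to\IB(\cH_\psi)$ of $\pi_\psi$
by Arveson's extension theorem (\cite{arveson69}).

The completely positive case already shows that $M$ is not injective, and its short
proof is the model for the general one.

\begin{proof}[Proof of Theorem~\ref{thm:ext} for completely positive extensions]
Suppose that $L\colon B\to M$ is completely positive and fixes $A$ pointwise.
Then, $L$ is an $A$-bimodule map and so $z:=L(b)$ satisfies $(\ast\ast)$ in place of $b$.
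Take $\Omega$ from Lemma~\ref{lem:generic} for $E=\IC z$, and take $t_0$, $\cU$, and $G$
from Lemma~\ref{lem:baire} for $t(\vp):=\bar{\vp}(z)$ and $\cO=P_J$.
Let $l$ be such that $\cU_l\subset\cU$, and pick $\psi\in G\cap\cW(x_l)$.
Lemma~\ref{lem:baire} applies to $f(\eta):=\ip{\bar{\pi}_\psi(z)\eta,\eta}$.
Hence the basis $(\eta_i)_i$ of Lemma~\ref{lem:onb} satisfies
$|f(\eta_i)-t_0|\le\frac14$ for all $i$. On the other hand,
\[
\frac1{d_l}\sum_i|f(\eta_i)-\ve_l|
\le2\ip{\bar{\pi}_\psi(\Theta_{x_l}(|z-\ve_l|))\xi_\psi,\xi_\psi}\le2^{1-l}.
\]
Thus $|t_0-\ve_l|\le\frac14+2^{1-l}$. This holds for arbitrarily large $l$ with
$\ve_l=0$ and for arbitrarily large $l$ with $\ve_l=1$, which is impossible.
\end{proof}

\section{Averaging over the unit sphere}
A bounded extension need not be a bimodule map. Averaging has been used to
improve bounded projections onto von Neumann algebras in \cite{cs,pisier}, where
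weak$^*$ compactness is available. Here we have only the following finite
dimensional substitute. Let $(e_{ij})_{i,j}$ be the matrix units of $\IM_d$, and let
$\sigma$ be the invariant probability measure on the unit sphere of $\IC^d$.

\begin{lem}\label{lem:average}
Let $D$ be a unital $\Cs$-algebra and $\Lambda\colon\IM_d\otimes D\to\IM_d$ be a
bounded linear map. For a unit vector $\zeta\in\IC^d$, put $e_\zeta:=\zeta\zeta^*\otimes1$.
Then, every contraction $y=\sum_{m,n}e_{mn}\otimes y_{mn}$ satisfies
\[
\Bigl|\int\ip{\Lambda(e_\zeta ye_\zeta)\zeta,\zeta}\,d\sigma(\zeta)\Bigr|
\le\|\Lambda\|\Bigl(\Bigl\|\frac1d\sum_m y_{mm}\Bigr\|+\frac5d\Bigr).
\]
\end{lem}
\begin{proof}
The integrand is
\[
\sum_{i,j,k,l,m,n}\zeta_i\zeta_n\zeta_l\,\bar{\zeta}_j\bar{\zeta}_m\bar{\zeta}_k\,
\Lambda(e_{ij}\otimes y_{mn})_{kl}.
\]
The integral of $\zeta_i\zeta_n\zeta_l\bar{\zeta}_j\bar{\zeta}_m\bar{\zeta}_k$ is the
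number of permutations that carry $(i,n,l)$ to $(j,m,k)$, divided by $d(d+1)(d+2)$.
Put $Y:=\sum_m y_{mm}$. The six permutations contribute the six sums
\begin{gather*}
\sum_{i,j}\Lambda(e_{ij}\otimes Y)_{ij},\qquad
\Tr\Lambda(1\otimes Y),\qquad
\Tr\Lambda(y),\\
\sum_{m,n}\Lambda(1\otimes y_{mn})_{nm},\quad
\sum_{n,j}\Lambda\bigl(y(e_{nj}\otimes1)\bigr)_{nj},\quad
\sum_{i,m}\Lambda\bigl((e_{im}\otimes1)y\bigr)_{im}.
\end{gather*}
The first has modulus at most $d^2\|\Lambda\|\|Y\|$, and each of the other five has
modulus at most $d^2\|\Lambda\|$. Since $d(d+1)(d+2)\geq d^3$, the assertion follows.
\end{proof}

We also need to approximate the support projection $p_\vp$ measurably in $\vp$.
This is done with the excision of pure states (\cite{aap}).

\begin{lem}\label{lem:excision}
There are Borel maps $a_n$ from $P(A)$ into a countable set of positive contractions
of $A$ such that $a_n(\vp)\to p_\vp$ ultrastrongly for every $\vp\in P(A)$.
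\end{lem}
\begin{proof}
Fix a dense sequence $(z_m)_m$ in $A$, and a dense sequence in the set of positive
contractions of $A$. Let $a_n(\vp)$ be the first term $a$ of the latter such that
\[
\vp(a)>1-\tfrac1n
\quad\mbox{and}\quad
\|a(z_m-\vp(z_m))a\|<\tfrac1n\ \mbox{ for all }m\le n.
\]
Such a term exists. Indeed, since $z_m-\vp(z_m)\in\cN_\vp+\cN_\vp^*$, these strict
inequalities hold for $a=1-e$, where $e$ is far out in an approximate unit of
$\cN_\vp\cap\cN_\vp^*$. The conditions are open in $\vp$, and so $a_n$ is Borel.

Write $a_n=a_n(\vp)$. Then, $\|a_nza_n\|\to0$ for all $z\in\ker\vp$. In particular,
$\|a_ne\|\to0$ for every positive $e\in\cN_\vp\cap\cN_\vp^*$. Since $1-p_\vp$ is an
ultrastrong limit of such elements, $a_n(1-p_\vp)\to0$ ultrastrongly. Also,
$\|(1-a_n)p_\vp\|^2=\vp((1-a_n)^2)\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We keep the notation of Section~\ref{sec:cp}. In the next proof, $A^{**}$ is viewed as a
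von Neumann subalgebra of $B^{**}$ through the second adjoint of the inclusion
$A\subset B$. Thus products such as $p_\vp bp_\vp$ are taken in $B^{**}$, and not in
the copy of $A^{**}$ in which $b$ was found.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Suppose that $L\colon B\to M$ is a bounded linear map which fixes $A$ pointwise.
Take $\Omega$ from Lemma~\ref{lem:generic} for the separable space $E=L(B)$.
For $\vp\in\Omega$, we view $\rho_\vp:=\bar{\vp}\circ L\in B^*$ as a normal functional
on $B^{**}$ and define
\[
t(\vp):=\rho_\vp(p_\vp bp_\vp)=\lim_n\rho_\vp\bigl(a_n(\vp)\,b\,a_n(\vp)\bigr),
\]
where $a_n$ is as in Lemma~\ref{lem:excision}. Since $\vp\mapsto\rho_\vp(z)$ is
continuous for each $z\in B$, the function $t$ is Borel on $\Omega$. Take $t_0$, $\cU$,
and $G$ from Lemma~\ref{lem:baire} with $\cO=P_J$.

Let $l$ be such that $\cU_l\subset\cU$, and pick $\psi\in G\cap\cW(x_l)$. Let
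$\Lambda_\psi\colon B^{**}\to\IB(\cH_\psi)$ be the weak$^*$-continuous extension of
$\bar{\pi}_\psi\circ L$. It has norm at most $\|L\|$, and on $A^{**}$ it is the normal
extension of $\pi_\psi$. In particular, $\Lambda_\psi(p_\eta)=p_\eta$ for every unit
vector $\eta\in\cH_\psi$. The function
\[
f(\eta):=\ip{\Lambda_\psi(p_\eta bp_\eta)\eta,\eta}
\]
is norm-continuous on the unit sphere of $\cH_\psi$. The state
$\ip{\bar{\pi}_\psi(\,\cdot\,)\eta,\eta}$ on $M$ extends $\omega_\eta$. So, if
$\omega_\eta\in\Omega$, then $\ip{\Lambda_\psi(\,\cdot\,)\eta,\eta}=\rho_{\omega_\eta}$
on $B$, and hence on $B^{**}$. This means that $f(\eta)=t(\omega_\eta)$.
By Lemma~\ref{lem:baire} and the condition (b) for the frame $x_l$, one has
\[
|f(\eta)-t_0|\le\tfrac14\quad\mbox{for every unit vector }\eta\in V_\psi(x_l).
\]

We now estimate the mean of $f$ over these vectors. Put $d:=d_l$ and
$D:=p_\psi B^{**}p_\psi$, and take $\eta_i$ and $v_i$ from Lemma~\ref{lem:onb}.
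The formula $\iota(e_{ij}\otimes z):=v_izv_j^*$ defines a $*$-homo\-mor\-phism
$\iota\colon\IM_d\otimes D\to B^{**}$. Define $\Lambda\colon\IM_d\otimes D\to\IM_d$
and a contraction $y\in\IM_d\otimes D$ by
\[
\Lambda(z)_{ij}:=\ip{\Lambda_\psi(\iota(z))\eta_j,\eta_i}
\quad\mbox{and}\quad
y_{ij}:=v_i^*|b-\ve_l|v_j.
\]
Then, $\|\Lambda\|\le\|L\|$, and $\|\frac1d\sum_i y_{ii}\|\le2^{1-l}$ by
Lemma~\ref{lem:onb} and $(\ast\ast)$. For a unit vector $\zeta\in\IC^d$ and
$\eta(\zeta):=\sum_i\zeta_i\eta_i$, one has
$\iota(e_\zeta ye_\zeta)=p_{\eta(\zeta)}|b-\ve_l|p_{\eta(\zeta)}$. Since
$\ip{\Lambda_\psi(p_\eta)\eta,\eta}=1$, it follows that
\[
\ip{\Lambda(e_\zeta ye_\zeta)\zeta,\zeta}=(-1)^{\ve_l}\bigl(f(\eta(\zeta))-\ve_l\bigr).
\]
By Lemma~\ref{lem:average} and $d\geq2^l$, one obtains
\[
\Bigl|\int f(\eta(\zeta))\,d\sigma(\zeta)-\ve_l\Bigr|\le7\cdot2^{-l}\|L\|.
\]
Consequently, $|t_0-\ve_l|\le\frac14+7\cdot2^{-l}\|L\|$ whenever $\cU_l\subset\cU$.
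Letting $l\to\infty$ along indices with $\ve_l=0$, and then along indices with
$\ve_l=1$, one arrives at $|t_0|\le\frac14$ and $|t_0-1|\le\frac14$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hamana has proved that $\overline{A}$ is a type I $\mathrm{AW}^*$-algebra if $A$
has an essential liminal ideal (Section~6 in \cite{hamana81}), and that type I
$\mathrm{AW}^*$-algebras are injective (Section~5 in \cite{hamana79}). These are the
implications $(4)\Rightarrow(3)\Rightarrow(2)$. An injective algebra is the range of a
conditional expectation from its bidual, whence $(2)\Rightarrow(1)$.

Assume that $(4)$ fails. Take a maximal family of mutually orthogonal nonzero liminal
ideals of $A$. Their closed sum is liminal and so it is not essential. Its annihilator
$J$ is thus a nonzero ideal, which is antiliminal by maximality. Since $J$ is also an
ideal of the unitization, we may assume that $A$ is unital. A bounded projection from
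$\overline{A}^{**}$ onto $\overline{A}$ would restrict to a bounded linear map
$A^{**}\to\overline{A}$ which fixes $A$ pointwise. Theorem~\ref{thm:ext} rules this
out, and so $(1)$ fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
A unital liminal algebra has only finite dimensional irreducible representations.
Hence $A$ has no nonzero liminal ideal, and $\overline{A}$ is not complemented in its
bidual by Theorem~\ref{thm:main}. Being complemented in the bidual is a property that
holds for dual spaces and passes to isomorphic copies of complemented subspaces.
Finally, an injective $\Cs$-algebra is complemented in some $\IB(\cH)$.
\end{proof}

Separability is essential in Theorems~\ref{thm:main} and \ref{thm:ext}, since a
$\mathrm{II}_1$ factor is antiliminal, is a dual space, and is its own regular monotone
completion. We do not know whether the algebras in Corollary~\ref{cor:simple} are
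Lipschitz retracts of their biduals.

\begin{thebibliography}{99}
\bibitem{aap} C.~A.~Akemann, J.~Anderson, and G.~K.~Pedersen,
Excising states of $\Cs$-algebras.
\emph{Canad. J. Math.} \textbf{38} (1986), 1239--1260.
\bibitem{af} M.~Argerami and D.~R.~Farenick,
Local multiplier algebras, injective envelopes, and type I $\mathrm{W}^*$-algebras.
\emph{J. Operator Theory} \textbf{59} (2008), 237--245.
\bibitem{arveson69} W.~Arveson, Subalgebras of $\Cs$-algebras.
\emph{Acta Math.} \textbf{123} (1969), 141--224.
\bibitem{arveson77} W.~Arveson, Notes on extensions of $\Cs$-algebras.
\emph{Duke Math. J.} \textbf{44} (1977), 329--355.
\bibitem{cs} E.~Christensen and A.~M.~Sinclair,
On von Neumann algebras which are complemented subspaces of $B(H)$.
\emph{J. Funct. Anal.} \textbf{122} (1994), 91--102.
\bibitem{glimm} J.~Glimm, Type I $\Cs$-algebras.
\emph{Ann. of Math. (2)} \textbf{73} (1961), 572--612.
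\bibitem{goodner} D.~B.~Goodner, Projections in normed linear spaces.
\emph{Trans. Amer. Math. Soc.} \textbf{69} (1950), 89--108.
\bibitem{hamana79} M.~Hamana, Injective envelopes of $\Cs$-algebras.
\emph{J. Math. Soc. Japan} \textbf{31} (1979), 181--197.
\bibitem{hamana81} M.~Hamana,
Regular embeddings of $\Cs$-algebras in monotone complete $\Cs$-algebras.
\emph{J. Math. Soc. Japan} \textbf{33} (1981), 159--183.
\bibitem{hasumi} M.~Hasumi, The extension property of complex Banach spaces.
\emph{T\^ohoku Math. J. (2)} \textbf{10} (1958), 135--142.
\bibitem{km} A.~S.~Kechris and B.~D.~Miller, Means on equivalence relations.
\emph{Israel J. Math.} \textbf{163} (2008), 241--262.
\bibitem{nachbin} L.~Nachbin,
A theorem of the Hahn--Banach type for linear transformations.
\emph{Trans. Amer. Math. Soc.} \textbf{68} (1950), 28--46.
\bibitem{pedersen} G.~K.~Pedersen,
\emph{$\Cs$-algebras and their automorphism groups.} Academic Press, 1979.
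\bibitem{pisier} G.~Pisier, Projections from a von Neumann algebra onto a subalgebra.
\emph{Bull. Soc. Math. France} \textbf{123} (1995), 139--153.
\bibitem{sw} K.~Sait\^o and J.~D.~M.~Wright,
\emph{Monotone complete $\Cs$-algebras and generic dynamics.} Springer, 2015.
\bibitem{wright} J.~D.~M.~Wright, Regular $\sigma$-completions of $\Cs$-algebras.
\emph{J. London Math. Soc. (2)} \textbf{12} (1976), 299--309.
\bibitem{wild} J.~D.~M.~Wright,
Wild $\mathrm{AW}^*$-factors and Kaplansky--Rickart algebras.
\emph{J. London Math. Soc. (2)} \textbf{13} (1976), 83--89.
\end{thebibliography}
\end{document}
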